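\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[a4paper, top=2.5cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Seven Antipode Packings from Polygons of Lattice Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chen, Hu, Li, Wang and Wu obtained record non-lattice sphere packings in dimensions $19$, $20$, $21$, $23$, $44$, $45$, and $47$ from seven individually specified cross-sections. This note gives a short proof of their result that can be checked entirely by hand. Six of the cross-sections come in pairs from one lemma, which splits a lattice vector evenly into two minimal vectors. The seventh is generated by the cyclic shifts of two vectors. The proof uses no coordinates in dimension $48$ and works in every extremal even self-dual lattice of that dimension.
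\end{abstract}

\section{Introduction}

How densely can equal balls be packed in $\R^l$? The usual measure is the center density $\delta$, the fraction of space covered divided by the volume of the unit ball. If the balls have radius $\rho$ and their centers form $s$ disjoint translates of a lattice $L$, then
\[
\delta=\frac{s\rho^l}{\sqrt{\det L}}.
\]
Here $\det L$ is the determinant of a Gram matrix. The norm of a vector will mean its squared length.

Beyond the plane, the optimum has been determined in dimensions $3$ \citep{hales}, $8$ \citep{viazovska}, and $24$ \citep{ckmrv}. Just below dimensions $24$ and $48$, good packings arise as cross-sections of the Leech lattice $\Lambda_{24}$ and of $P_{48p}$ \citep{splag}. \citet{antipode} improved several of them by using more than one translate of a cross-section; this antipode construction also recovers the $20$-dimensional packing of \citet{vardy}. \citet{chen} discovered that it can do better still when the cross-section is not the densest one, and \citet{dsw} have since improved dimensions $38$--$43$.

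In this note, we give a new proof of the result of \citet{chen}.

\begin{theorem}\label{th:main}
In each dimension of Table~\ref{tab:results} there is a non-lattice sphere packing with the center density listed there. The first four come from $\Lambda_{24}$. The last three can be obtained from any even self-dual lattice of dimension $48$ and minimal norm $6$, in particular from $P_{48p}$.
\end{theorem}

\begin{table}[tbh]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|c|}
\hline
Dimension & Earlier record & \multicolumn{1}{c|}{Center density} & Polygon type\\
\hline
19 & 0.08839 & $13^{9.5}\cdot3^{-9}\cdot5^{-10.5}=0.08896\ldots$ & $(1,0,2,0,1)$\\
20 & 0.13154 & $3^{20}\cdot2^{-10}\cdot5^{-10.5}=0.15593\ldots$ & $(1,1,1,1)$\\
21 & 0.17678 & $43^{10.5}\cdot2^{-41}\cdot3^{-11.5}=0.21004\ldots$ & $(1,2,1)$\\
23 & 0.50000 & $23^{11.5}\cdot2^{-34}\cdot3^{-12}=0.50049\ldots$ & $(6)$\\
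\hline
44 & 472.799 & $157^{22}\cdot2^{-22}\cdot5^{-21.5}\cdot11^{-23}=509.619\ldots$ & $(2,1,1,2)$\\
45 & 974.700 & $23^{22.5}\cdot2^{-91.5}=1243.46\ldots$ & $(2,2,2)$\\
47 & 5788.81 & $47^{23.5}\cdot2^{-118}=5925.98\ldots$ & $(8)$\\
\hline
\end{tabular}
\caption{The densities of \citet{chen}, the records they replaced, and the polygons of Section~\ref{sec:results}.}
\label{tab:results}
\end{table}

The original argument lists a matrix for each dimension. To complete it, one must find vectors with the given inner products in the ambient lattice, check that they generate the whole cross-section, and invert their Gram matrix. In the three cases inside $P_{48p}$, the vectors are not supplied. Our observation is that, after adjoining the negative of the sum of the basis vectors and reordering, all seven Gram matrices become circulant graph Laplacians. This settles the last two tasks at once (Theorem~\ref{th:polygon}). It also shows that dimensions $23$, $21$, $20$ and dimensions $47$, $45$, $44$ are the same three constructions, and one averaging argument produces all six (Lemma~\ref{lem:split}).

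The cross-sections and the choice of translates are due to \citet{chen}. Our polygons are obtuse superbases in the sense of \citet{voronoi}, and rounding with a common shift, used in Theorem~\ref{th:polygon}, also appears in \citet{mgc}. Isolating inner products by polynomials on a spherical design is the method of \citet{dgs} and \citet{venkov}. \citet{yang} recently applied it to count minimal vectors over the cross-section used in dimension $45$. Here it serves to construct the cross-sections.

\section{The Antipode Construction}

We recall the construction of \citet{antipode} for a self-dual lattice $\Lambda\subset\R^n$ of minimal norm $\mu$, and include its proof. Let $U$ be a subspace spanned by vectors of $\Lambda$, let $V=U^\perp$ have dimension $l$, and write $\pi_U,\pi_V$ for the orthogonal projections. Put $K=\Lambda\cap U$ and $L=\Lambda\cap V$. For a subset $S$ of the dual lattice $K^*$, define
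\[
\mathcal A(S)=\{\pi_V(x): x\in\Lambda,\ \pi_U(x)\in S\}.
\]

\begin{theorem}\label{th:antipode}
If $S$ has $s$ points, with squared distances at most $\beta<\mu$, then $\mathcal A(S)$ is the set of centers of a packing with
\[
\delta=\frac{s}{\sqrt{\det K}}\left(\frac{\mu-\beta}{4}\right)^{l/2}.
\]
If moreover $S$ contains $0$, generates $K^*$, and has $s<\det K$, then this is not a lattice packing.
\end{theorem}

\begin{proof}
Since $K$ is a direct summand of $\Lambda$, every homomorphism $K\to\Z$ extends to $\Lambda$. Self-duality then gives $\pi_U(\Lambda)=K^*$. The kernel of this projection is $L$, so $1=\det L\cdot\det K^*$, that is, $\det L=\det K$. Distinct $x,x'\in\Lambda$ lying over $S$ satisfy $|\pi_V(x-x')|^2\ge\mu-\beta$. Hence $\mathcal A(S)$ consists of $s$ disjoint translates of $L$ and admits balls of radius $\frac12\sqrt{\mu-\beta}$.

Under the extra hypotheses, $\mathcal A(S)$ contains $0$ and generates $\pi_V(\Lambda)$. It cannot equal this lattice, because $\pi_V(\Lambda)/L\cong\Lambda/(K+L)\cong K^*/K$ has order $\det K>s$.
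\end{proof}

\section{Results}\label{sec:results}

A \emph{polygon of type} $(p_1,\dots,p_{m-1})$ is a family of vectors $v_i\in\Lambda$, indexed by $i\in\Z/m\Z$, such that
\[
\sum_i v_i=0,\qquad v_i\cdot v_{i+d}=-p_d\le 0\quad(d\ne0),\qquad p_1>0.
\]
Each $v_i$ then has norm $p_1+\dots+p_{m-1}$. With $q_j=2-2\cos(2\pi j/m)$, define for $1\le j,d<m$
\[
\lambda_j=\frac12\sum_{d=1}^{m-1}p_d\,q_{jd},\qquad
R_d=\frac1m\sum_{j=1}^{m-1}\frac{q_{jd}}{\lambda_j},\qquad
\tau=\frac{\lambda_1\cdots\lambda_{m-1}}{m},\qquad
\beta=\max_d R_d .
\]
Note that $\lambda_j=\lambda_{m-j}>0$ and $R_d=R_{m-d}$.

\begin{theorem}\label{th:polygon}
Suppose that $\Lambda$ contains a polygon with $m|v_0|^2<8\mu$, $\beta<\mu$, and $\tau>m$. Then there is a non-lattice packing in dimension $l=n-m+1$ with
\begin{equation}\label{eq:density}
\delta=\frac{m}{\sqrt\tau}\left(\frac{\mu-\beta}{4}\right)^{l/2}.
\end{equation}
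\end{theorem}

\begin{proof}
The Gram matrix $G$ of the $v_i$ is circulant. Its eigenvectors are the characters of $\Z/m\Z$, with eigenvalues $0,\lambda_1,\dots,\lambda_{m-1}$. So the span $U$ of the $v_i$ has dimension $m-1$.

We first show that the $v_i$ generate $K=\Lambda\cap U$. Given $x=\sum t_iv_i\in K$, choose $\theta$ uniformly in $[0,1)$ and put $x_\theta=\sum\{t_i+\theta\}v_i$, where braces denote the fractional part. Then $x-x_\theta\in\sum\Z v_i$, and
\[
|x_\theta|^2=\sum_{i<j}p_{j-i}\bigl(\{t_i+\theta\}-\{t_j+\theta\}\bigr)^2 .
\]
If $a=\{t_i-t_j\}$, the difference in parentheses is $a$ with probability $1-a$ and is $a-1$ otherwise. Its mean square is $a(1-a)\le\frac14$. Thus some $x_\theta$ has norm at most $\frac14\sum_{i<j}p_{j-i}=m|v_0|^2/8<\mu$. It lies in $\Lambda$, so it is zero, and $x\in\sum\Z v_i$.

Any $m-1$ of the $v_i$ are therefore a basis of $K$, and the $m$ principal minors of $G$ of order $m-1$ all equal $\det K$. Their sum is $\lambda_1\cdots\lambda_{m-1}$, so $\det K=\tau$.

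Let $S$ consist of $v_0^*=0$ and the basis $v_1^*,\dots,v_{m-1}^*$ of $K^*$ dual to $v_1,\dots,v_{m-1}$. The inner products of $v_i^*-v_{i+d}^*$ with $v_0,\dots,v_{m-1}$ form the vector $f=e_i-e_{i+d}$, where the $e_i$ are the standard basis vectors. Hence its norm is $t^{\mathsf T}Gt$, where $Gt=f$. The component of $f$ along the $j$th character has norm $q_{jd}/m$, so $t^{\mathsf T}Gt=R_d$. Now apply Theorem~\ref{th:antipode}.
\end{proof}

It remains to find the polygons. From now on, $\Lambda$ is $\Lambda_{24}$ or an even self-dual lattice of dimension $48$ and minimal norm $6$. Let $X$ be its set of minimal vectors and put $c=\mu/2-1$, so that
\[
(n,\mu,c)=(24,4,1)\quad\text{or}\quad(48,6,2).
\]
We quote two standard consequences of the theory of modular forms \citep[Ch.~7]{splag}. First, $\Lambda$ has vectors of norm $\mu+2$. Second, $X$ is a spherical $11$-design \citep{venkov}: a polynomial of degree at most $11$ has the same average over $X$ as over the sphere containing $X$.

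A \emph{splitting} of a vector $w$ of norm $\mu+2$ is an expression $w=x+y$ with $x,y\in X$. It satisfies
\[
x\cdot w=y\cdot w=c+2,\qquad x\cdot y=-c.
\]
Call it \emph{balanced for} $u$ if $|x\cdot u-y\cdot u|\le1$. In that case the two integers $x\cdot u$ and $y\cdot u$ are determined, up to order, by their sum $w\cdot u$.

\begin{lemma}\label{lem:split}
Let $w\in\Lambda$ have norm $\mu+2$.
\begin{enumerate}
\item[(a)] The vector $w$ has a splitting, and $v\cdot w=-(c+1)$ for some $v\in X$.
\item[(b)] Let $u_1,\dots,u_r\in X$ satisfy $u_i\cdot w\le-2$, where either $r=1$, or $r=3$ and $u_1+u_2+u_3=-w$. Then some splitting of $w$ is balanced for every $u_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in X$ put $t=x\cdot w\in\Z$. From $|w\pm x|^2\ge\mu$ we get $|t|\le c+2$, and $t=c+2$ exactly when $w-x\in X$. Write $\E$ for the average over $X$, and let $g(t)=\prod_{j=0}^{c}(t^2-j^2)$. This polynomial vanishes at the integers with $|t|\le c$ and is positive for $|t|>c$.

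(a) Since $|x|^2|w|^2=n$, the design property gives $\E\,t^{2k}=\prod_{j=0}^{k-1}\frac{(2j+1)n}{n+2j}$ for $k\le5$. Therefore
\[
\bigl(\E\,g(t),\ \E\,t^2g(t)\bigr)=\Bigl(\frac{23}{13},\frac{828}{91}\Bigr)\ \text{ for } n=24,
\qquad \Bigl(\frac{188}{65},\frac{9024}{325}\Bigr)\ \text{ for } n=48.
\]
So the mean of $t^2$ with weights $g(t)$ is $36/7$ or $48/5$, strictly between $(c+1)^2$ and $(c+2)^2$. Both $|t|=c+1$ and $|t|=c+2$ must occur, and they occur with both signs because $X=-X$.

(b) For $u\perp w$, consider
\[
g(t)\,\bigl(t^2-(c+1)^2\bigr)\,(x\cdot u)^2 ,
\]
a polynomial in $x$ of degree at most $10$. Its average over the sphere, and hence over $X$, is a constant times $|u|^2$, by rotational symmetry about $w$. On $X$ only the vectors with $t=\pm(c+2)$ contribute, all with the same positive weight. Thus, if $w=x+y$ is a uniformly random splitting and $z=x-y=2x-w$, the mean of $(z\cdot u)^2$ is a constant times $|u|^2$. As $z\perp w$ and $|z|^2=3\mu-2$, summing over an orthonormal basis of $w^\perp$ shows that the constant is $(3\mu-2)/(n-1)$.

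Apply this to the component of $u_i$ orthogonal to $w$. The mean of $(z\cdot u_i)^2$ is at most
\[
\frac{3\mu-2}{n-1}\Bigl(\mu-\frac4{\mu+2}\Bigr)=\frac{100}{69}\ \text{ or }\ \frac{88}{47},
\]
which is less than $2$. Hence some splitting has $\sum_i(z\cdot u_i)^2<2r$. For $r=1$ it is balanced. For $r=3$ the integers $z\cdot u_i$ have sum $-z\cdot w=0$. If one of them had absolute value at least $2$, their squares would add up to at least $6$.
\end{proof}

We now prove Theorem~\ref{th:main}. Fix $w\in\Lambda$ of norm $\mu+2$. Every polygon below has $m=2$ and $|v_0|^2=\mu+2$, or $m\le6$ and $|v_0|^2=\mu$, so $m|v_0|^2<8\mu$ throughout.

\paragraph{Dimensions $23$ and $47$.}
The pair $(w,-w)$ is a polygon of type $(\mu+2)$.

\paragraph{Dimensions $21$ and $45$.}
Take a splitting $w=x+y$, and then a splitting $-w=x'+y'$ balanced for $x$. Since $x\cdot(x'+y')=-(c+2)$, we may label it so that $x\cdot x'=-2$ and $x\cdot y'=-c$. From $x'\cdot w=y'\cdot w=-(c+2)$ we get $y\cdot x'=-c$ and $y\cdot y'=-2$. So $(x,y,x',y')$ is a polygon of type $(c,2,c)$.

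\paragraph{Dimensions $20$ and $44$.}
Choose $v\in X$ with $v\cdot w=-(c+1)$. Then $-w-v$ also has norm $\mu+2$ and inner product $-(c+1)$ with $v$. Take a splitting $-w-v=a+b$ balanced for $v$, labeled so that
\[
a\cdot v=-1,\qquad b\cdot v=a\cdot b=-c.
\]
Now $a+b+v=-w$, so $a\cdot w=-(c+1)$ and $b\cdot w=-2$. Take a splitting $w=x+y$ balanced for $a$, $b$, and $v$. Then $x\cdot b=y\cdot b=-1$, and we may label it so that $x\cdot a=-c$ and $y\cdot a=-1$. From $x\cdot w=y\cdot w=c+2$ we get $x\cdot v=-1$ and $y\cdot v=-c$. So $(x,a,b,v,y)$ is a polygon of type $(c,1,1,c)$.

\paragraph{Dimension $19$.}
Here we use a symmetric form of the vectors of \citet{chen}. The Leech lattice contains $x/\sqrt2$ whenever $x\in\Z^{24}$ reduces modulo $2$ to a Golay codeword and has coordinate sum divisible by $4$ \citep[Ch.~4, \S11]{splag}. Two codewords of weight $8$ meeting in four places give three disjoint blocks of four coordinates, any two of which form a codeword. On these blocks, with zeros elsewhere, put
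\[
a=-\tfrac1{\sqrt2}(2,0,0,0\mid0,2,0,0\mid0,0,0,0),\qquad
b=\tfrac1{\sqrt2}(1,1,1,1\mid1,1,-1,-1\mid0,0,0,0),
\]
and let $\sigma$ shift the blocks cyclically. The six vectors $\sigma^ia$, $\sigma^ib$ lie in $\Lambda_{24}$ and sum to zero. Moreover,
\[
a\cdot\sigma a=b\cdot\sigma b=0,\qquad a\cdot b=-2,\qquad a\cdot\sigma b=a\cdot\sigma^2b=-1.
\]
So $(a,\sigma^2b,\sigma a,b,\sigma^2a,\sigma b)$ is a polygon of type $(1,0,2,0,1)$.

\paragraph{The densities.}
The definitions preceding Theorem~\ref{th:polygon} give the following values, with $\beta$ in bold.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Dimension & Type & $\lambda_j$ $(j\le m/2)$ & $\tau$ & $R_d$ $(d\le m/2)$\\
\hline
23 & $(6)$ & $12$ & $6$ & $\mathbf{1/6}$\\
47 & $(8)$ & $16$ & $8$ & $\mathbf{1/8}$\\
\hline
21 & $(1,2,1)$ & $6,\ 4$ & $36$ & $\mathbf{5/12},\ 1/3$\\
45 & $(2,2,2)$ & $8,\ 8$ & $128$ & $\mathbf{1/4},\ 1/4$\\
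\hline
20 & $(1,1,1,1)$ & $5,\ 5$ & $125$ & $\mathbf{2/5},\ 2/5$\\
44 & $(2,1,1,2)$ & $(15\mp\sqrt5)/2$ & $605$ & $14/55,\ \mathbf{16/55}$\\
\hline
19 & $(1,0,2,0,1)$ & $5,\ 3,\ 8$ & $300$ & $29/60,\ \mathbf{8/15},\ 7/20$\\
\hline
\end{tabular}
\end{center}
In every row $\beta<\mu$ and $\tau>m$. Substitution in \eqref{eq:density} yields Table~\ref{tab:results} and proves Theorem~\ref{th:main}. \qed

\paragraph{Remark.}
Join $i$ to $i+d$ by $p_d$ edges. Then $\tau$ counts the spanning trees of the resulting graph, and $R_d$ is the effective resistance between $i$ and $i+d$. The seven graphs are a bundle of six or eight parallel edges, $K_4$ with a perfect matching or with all edges doubled, $K_5$ with or without a doubled pentagon, and $K_{3,3}$ with a doubled perfect matching.

\end{document}
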